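\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cant}{2^{\N}}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Schnorr randomness and typicality]{Schnorr Randomness and Typicality---a proof by permuting blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'acs, Hoyrup and Rojas proved that a point of an atomless computable probability space is Schnorr random exactly when it is typical for every \emph{mixing} computable dynamics. We give a short, self-contained proof. The hard direction becomes a counting argument: a sequence that is not Schnorr random can be made to violate the law of large numbers by cutting it into blocks and applying a permutation of words to each block. On the Cantor space with the uniform measure, the resulting dynamics is computable everywhere.
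\end{abstract}

\maketitle

\section{Introduction}

Von Mises asked of a random sequence that it obey the law of large numbers, and keep obeying it after any admissible transformation. Martin-L\"of \cite{ML66} asked instead that it pass all effective statistical tests, and Schnorr \cite{Sch71} proposed to keep only the tests whose measures are computable. Schnorr also showed that his notion leads back to the older idea. A sequence that fails one of his tests is sent, by some computable measure-preserving map, to a sequence in which the frequency of ones does not tend to $1/2$.

G\'acs, Hoyrup and Rojas \cite{GHR09,GHR11} turned this into a statement about dynamical systems. A point is \emph{typical} for a system if the time averages of all bounded continuous observables along its orbit converge to their integrals.

\bigskip
\noindent\textbf{Theorem.} \emph{A point of an atomless computable probability space is Schnorr random if and only if it is typical for all mixing endomorphisms, and if and only if it is typical for all independent ones.}
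\bigskip

The difficulty is to build a dynamics that exposes a given non-random point. One would like to conjugate the shift by Schnorr's map, but for this the map must be invertible. That is the technical proposition of \cite{GHR09}, whose proof is deferred there for lack of space. We obtain it in a stronger form by counting, with no martingales and no limit construction. The whole proof has three parts.

\begin{enumerate}
\item \emph{Coding.} The space is isomorphic to the space of fair coin tosses. In \cite{GHR09} this is obtained by composing several isomorphisms, the first of which is quoted from \cite{HR09}. We carry out the classical subdivision of the interval in a single step.

\item \emph{Averaging.} Schnorr random points are typical for every ergodic endomorphism. This part is known (see \cite{FT14,Vyu16}). It rests on the effective convergence of ergodic averages, due to Avigad, Gerhardy and Towsner \cite{AGT10}, and we follow the short argument of Galatolo, Hoyrup and Rojas \cite{GalHR10}.

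\item \emph{Permuting blocks.} A non-random sequence can be cut into blocks so that, infinitely often, the content of a block lies in a very short computable list. We permute the words on each block so that the listed ones begin with many zeros. Such a map is evidently invertible and measure-preserving.
\end{enumerate}

The third part is the main simplification. The way of cutting is an effective form of Bartoszy\'nski's theorem that every null set is covered by two ``small'' sets \cite{Bar88} (see also \cite{BS18}). We know of no earlier use of it for the present purpose.

One definition needs care. The proof in \cite{GHR09} tacitly takes the family of events on which mixing is tested to be closed under finite unions, and we make this explicit. Remark~\ref{rem:essential} shows that the theorem would otherwise be false, and that our statement loses nothing by it. We refer throughout to the wording of \cite{GHR09}, and have not compared it with the journal version \cite{GHR11}.

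Section~\ref{sec:comp} fixes the language of computability. Section~\ref{sec:cps} opens with the coding, then recalls randomness and typicality, and ends in Section~\ref{sec:main} with the proof of the theorem. Beyond elementary measure theory, the proof quotes only the portmanteau theorem and the mean ergodic theorem.

\section{Computability}\label{sec:comp}

We use the usual notions of recursively enumerable (r.e.) set, and of computable and lower or upper semi-computable real number. A family has one of these properties \defin{uniformly} if a single algorithm, given the index, works for all its members.

\subsection{Computable metric spaces}

\begin{definition}
A \defin{computable metric space} is a complete metric space $(X,d)$ with a dense sequence of \defin{ideal points} whose mutual distances are uniformly computable. An \defin{ideal ball} is an open ball with ideal centre and positive rational radius. An \defin{r.e.~open set} is the union of an r.e.~family of ideal balls. A \defin{constructive $G_\delta$-set} is the intersection of a sequence of uniformly r.e.~open sets.
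\end{definition}

\begin{definition}
A map $F$ between computable metric spaces is \defin{computable on a set $D$} if, from an ideal ball $B$, one can compute an r.e.~open set $U$ with $F^{-1}(B)\cap D=U\cap D$.
\end{definition}

The same then holds for every r.e.~open set in place of $B$. Hence, if $D$ and $D'$ are constructive $G_\delta$-sets, so is $D\cap F^{-1}(D')$, uniformly.

In the Cantor space $\Cant$, we write $[w]$ for the cylinder of sequences that begin with the word $w$, and $\sigma$ for the shift. Every r.e.~open subset of $\Cant$ is, uniformly, an r.e.~union of disjoint cylinders.

\section{Computable Probability Spaces}\label{sec:cps}

\begin{definition}
A \defin{computable probability space} $(X,\mu)$ is a computable metric space with a Borel probability measure for which the measures of r.e.~open sets are uniformly lower semi-computable.
\end{definition}

This is one of the standard equivalent definitions \cite{HR09}. The basic example is $\Cant$ with the uniform measure $\lambda([w])=2^{-|w|}$.

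\begin{definition}
A \defin{full set} is a constructive $G_\delta$-set of measure one. An \defin{endomorphism} is a measure-preserving Borel map $T:X\to X$ that is computable on a full set. An \defin{isomorphism} between two spaces is a measure-preserving bijection between full subsets of them which is computable and has a computable inverse. A Borel set $E$ is \defin{almost decidable} if its indicator $1_E$ is computable on a full set.
\end{definition}

If $E$ is almost decidable, then $\mu(E)$ and $1-\mu(E)$ are both measures of r.e.~open sets, so $\mu(E)$ is computable. Finite Boolean combinations of almost decidable sets are almost decidable. Both facts are uniform.

The next lemma, and its proof by trisection, come from \cite{HR09,GHR09}.

\begin{lemma}\label{lem:balls}
There is a computable sequence of balls $B_i=B(z_i,r_i)$, with ideal centres and computable radii $r_i>0$, such that each sphere $\{y:d(z_i,y)=r_i\}$ is null and each point lies in balls $B_i$ of arbitrarily small radius.
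\end{lemma}

\begin{proof}
Fix an ideal point $z$. For a rational interval $[a,b]$, the shell $\{y:a\le d(z,y)\le b\}$ has r.e.~open complement, so its measure is upper semi-computable. If this measure is $<\varepsilon$, then the first or the last third of $[a,b]$ gives a shell of measure $<\varepsilon/2$, and we can find such a third by search. Starting from $[2^{-n},2^{-n+1}]$ and $\varepsilon=2$, we compute nested intervals that shrink to the radius of a null sphere. Do this for all $z$ and $n$.
\end{proof}

We fix these balls, and put $B_i^1=B_i$ and $B_i^0=\{y:d(z_i,y)>r_i\}$. These sets are uniformly r.e.~open and almost decidable. Every open set is a union of balls $B_i$.

\begin{theorem}\label{thm:coding}
If $\mu$ has no atoms, then $(X,\mu)$ is isomorphic to $(\Cant,\lambda)$.
\end{theorem}

\begin{proof}
For a word $w$ of length $n$, define the \emph{cell} $X_w=\bigcap_{i<n}B_i^{w_i}$. The cells of length $n$ are disjoint, r.e.~open and almost decidable, and they cover $X$ up to a null set. Cut $[0,1]$ into closed intervals $J_w$, $|w|=n$, of lengths $\mu(X_w)$, placed in lexicographic order. Their endpoints are uniformly computable, and $J_w=J_{w0}\cup J_{w1}$. Let $I_w$ be $J_w$ without its endpoints.

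Let $P$ be the full set $\bigcap_i(B_i^0\cup B_i^1)$. A point $x\in P$ has an \emph{address}: the infinite sequence whose prefixes $w$ satisfy $x\in X_w$. These cells intersect in $\{x\}$, so their measures tend to $0$, and the intervals $J_w$ shrink to a point $F(x)$. To approximate $F(x)$, search for a cell $X_w\ni x$ of small measure and output an endpoint of $J_w$. Thus $F$ is computable on $P$.

Let $Q$ be the constructive $G_\delta$-set of non-dyadic $t\in[0,1]$ such that, for every $n$, there are $w$ and $i<|w|$ with
\[
t\in I_w,\qquad w_i=1,\qquad r_i<2^{-n}.
\]
A point $t\in Q$ also has an address, whose prefixes $w$ satisfy $t\in I_w$. The corresponding cells are nonempty and their diameters tend to $0$. By completeness their closures shrink to a point $G(t)$. With $w$ and $i$ as above, $z_i$ is within $2^{-n}$ of $G(t)$. Thus $G$ is computable on $Q$.

For distinct words $v,w$ of equal length, $J_v$ misses $I_w$, and $X_v$ misses the closure of $X_w$. So for $x\in P$ and $t\in Q$,
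\[
F(x)=t\iff x\text{ and }t\text{ have the same address}\iff G(t)=x.
\]
Hence $F$ is a bijection from $D=P\cap F^{-1}(Q)$ onto $D'=Q\cap G^{-1}(P)$, with inverse $G$. Both $D$ and $D'$ are constructive $G_\delta$-sets.

Since $F$ maps $P\cap X_w$ into $J_w$, every $1$-Lipschitz function $\varphi$ satisfies
\[
\Bigl|\int\varphi\circ F\,d\mu-\int_0^1\varphi(t)\,dt\Bigr|\le\sum_{|w|=n}\mu(X_w)^2 .
\]
The right side is the average over $x$ of the measure of the length-$n$ cell containing $x$. It tends to $0$ by dominated convergence, so $F$ carries $\mu$ to Lebesgue measure. For $x\in P$ we have $F(x)\in Q$ unless $F(x)$ is dyadic or is an endpoint of some $J_w$. This excludes only countably many values, so $D$ and $D'$ have measure one. Finally, identify non-dyadic reals with their binary expansions.
\end{proof}

\subsection{Randomness and typicality}

\begin{definition}
A \defin{Schnorr test} is a sequence $(U_n)$ of uniformly r.e.~open sets whose measures are uniformly computable and satisfy $\mu(U_n)\le2^{-n}$. The points of $\bigcap_nU_n$ \defin{fail} the test. A point is \defin{Schnorr random} if there is no Schnorr test that it fails.
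\end{definition}

\begin{lemma}\label{lem:full}
A Schnorr random point belongs to every full set.
\end{lemma}

\begin{proof}
It suffices to treat an r.e.~open set $U$ of measure one. Enumerate the balls $B_i$ such that $d(z_i,s)+r_i<q$ for some ideal ball $B(s,q)$ in the enumeration of $U$. They cover $U$. Given $n$, find finitely many of them whose union has measure $>1-2^{-n}$, and let $U_n$ be the intersection of their exteriors $B_i^0$. Then $(U_n)$ is a Schnorr test, and every point outside $U$ fails it.
\end{proof}

\subsection{Dynamical systems and typicality}

For an endomorphism $T$, write $A_nf=\frac1n\sum_{i<n}f\circ T^i$.

\begin{definition}
A point $x$ is \defin{$T$-typical} if $A_nf(x)\to\int f\,d\mu$ for every bounded continuous $f:X\to\mathbb R$.
\end{definition}

By the portmanteau theorem \cite[Theorem 2.1]{Bil68}, $x$ is $T$-typical if and only if
\begin{equation}\label{eq:open}
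\liminf_n A_n1_U(x)\ge\mu(U)\qquad\text{for every open set }U.
\end{equation}
The map $T$ is \defin{ergodic} if every Borel set that is $T$-invariant up to a null set has measure $0$ or $1$. In that case the mean ergodic theorem \cite{Wal82} says that $A_nf\to\int f\,d\mu$ in $L^2$, for every $f\in L^2$.

A family of Borel sets is \defin{essential} if it is closed under finite unions, and every open set contains a countable union of members that has the same measure as the open set. The \defin{correlations} of two events are $C_n(E,E')=\mu(T^{-n}E\cap E')-\mu(E)\mu(E')$.

\begin{definition}
An endomorphism is \defin{mixing} if there are an essential family $\{E_1,E_2,\dots\}$ of almost decidable sets, an $\alpha>0$, and uniformly computable constants $c_{i,j}$ such that $|C_n(E_i,E_j)|\le c_{i,j}n^{-\alpha}$ for all $n\ge1$. It is \defin{independent} if, for some essential family of almost decidable sets, each sequence $(C_n(E_i,E_j))_n$ is eventually zero.
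\end{definition}

Either property implies ergodicity. Indeed, members of an essential family approximate in measure every open set, and hence every Borel set. So $C_n(E,E)\to0$ for every Borel set $E$, and for an invariant $E$ this says that $\mu(E)=\mu(E)^2$.

\subsection{Proof of the main result}\label{sec:main}

\begin{theorem}\label{thm:main}
For a point $x$ of a computable probability space $(X,\mu)$ without atoms, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $x$ is Schnorr random.
\item $x$ is typical for all mixing endomorphisms.
\item $x$ is typical for all independent endomorphisms.
\item $x$ is typical for all ergodic endomorphisms.
\end{enumerate}
\end{theorem}

We have just seen that (iv) implies (ii) and (iii). For the implication from (i) to (iv) we need the classical maximal inequality, which we include with Garsia's proof \cite{Gar65}.

\begin{lemma}\label{lem:max}
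For every Borel set $H$ and every $\delta>0$, we have $\mu\{\sup_nA_n1_H>\delta\}\le\mu(H)/\delta$.
\end{lemma}

\begin{proof}
Put $g=1_H-\delta$ and $M=\max_{0\le n\le N}\sum_{i<n}g\circ T^i\ge0$. On $W=\{M>0\}$ we have $M\le g+M\circ T$. Hence $\int_Wg\,d\mu\ge\int M\,d\mu-\int M\circ T\,d\mu=0$, which gives $\delta\mu(W)\le\mu(H)$. Let $N\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof that \textup{(i)} implies \textup{(iv)}}]
Let $T$ be ergodic and $x$ Schnorr random. Every open set is an increasing union of finite unions of balls $B_i$, so it suffices to prove \eqref{eq:open} when $U$ is such a finite union. Put $f=1_U$. The points whose orbits stay in a full set on which both $T$ and $f$ are computable form a full set $D$. The functions $f\circ T^i$ are uniformly computable on $D$, and $x\in D$ by Lemma~\ref{lem:full}.

Fix rationals $\theta$ and $\delta>0$ with $\theta+2\delta<\mu(U)$, and define
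\[
H_p=\{A_pf<\theta+2\delta\},\qquad R_N=\bigcup_{n\ge N}\{A_nf<\theta\}.
\]
The sets $H_p$ are uniformly almost decidable, and $\mu(H_p)\to0$ by the mean ergodic theorem. Given $k$, we can therefore compute $p$ with $\mu(H_p)<\delta2^{-k}$. Put $N_k=\lceil p/\delta\rceil$. We have $A_pf\ge\theta+2\delta-1_{H_p}$, and $|A_nf-A_n(f\circ T^j)|\le j/n$ for every $j$. So for $n\ge N_k$,
\[
A_nf\ \ge\ A_n(A_pf)-\frac pn\ \ge\ \theta+\delta-A_n1_{H_p}.
\]
Thus $R_{N_k}\subseteq\{\sup_nA_n1_{H_p}>\delta\}$, and Lemma~\ref{lem:max} gives $\mu(R_{N_k})\le2^{-k}$.

It follows that $\mu(R_N)$ is computable uniformly in $N$: within $2^{-k}$, it equals the measure of the almost decidable set $\bigcup_{N\le n<N_k}\{A_nf<\theta\}$. The sets $R_{N_k}$ agree on $D$ with uniformly r.e.~open sets, and these form a Schnorr test. So $x\notin R_{N_k}$ for some $k$, whence $\liminf_nA_nf(x)\ge\theta$. We may take $\theta$ arbitrarily close to $\mu(U)$.
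\end{proof}

The converse rests on the following proposition.

\begin{proposition}\label{prop:blocks}
Let $\omega\in(\Cant,\lambda)$ fail a Schnorr test. There is a $\lambda$-preserving bijection $\Phi$ of $\Cant$, computable everywhere together with its inverse, such that for infinitely many $m$ the first $3m$ bits of $\Phi(\omega)$ contain at most $m$ ones.
\end{proposition}

\begin{proof}
Write each set $V_n$ of the test as a disjoint union of cylinders. List all these cylinders, for all $n$ and keeping repetitions, in one computable sequence $[w_0],[w_1],\dots$. Then $\omega\in[w_i]$ for infinitely many $i$, and $\sum_i2^{-|w_i|}=\sum_n\lambda(V_n)$ is computable.

Starting from $m_0=1$, we can therefore compute two increasing sequences $(j_k)$ and $(m_k)$ alternately. Given $m_k$, choose $j_k$ and then $m_{k+1}$ so that
\[
\sum_{i\ge j_k}2^{-|w_i|}<2^{-3m_k},\qquad m_{k+1}\ge3m_k,\qquad m_{k+1}\ge|w_i|\ \text{ for all }i<j_k .
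\]
The set $Z_k=\bigcup_{j_k\le i<j_{k+1}}[w_i]$ has measure less than $2^{-3m_k}$ and depends only on the first $m_{k+2}$ bits. The sequence $\omega$ lies in infinitely many $Z_k$, hence in infinitely many with $k$ of one parity. From now on $k$ has this parity, so the \emph{blocks} of positions $[m_k,m_{k+2})$ are disjoint.

The elements of $Z_k$ have at most $2^{m_{k+2}-3m_k}$ different prefixes of length $m_{k+2}$. So they show at most this many different words on the block $[m_k,m_{k+2})$. But $2^{m_{k+2}-3m_k}$ is exactly the number of words on this block that begin with $2m_k$ zeros. Hence we can compute a permutation $\pi_k$ of the words on the block that sends every word shown by $Z_k$ to a word beginning with $2m_k$ zeros.

Let $\Phi$ apply $\pi_k$ on each block, and leave unchanged the bits before the first block. It preserves $\lambda$, and its inverse applies the permutations $\pi_k^{-1}$. Whenever $\omega\in Z_k$, the bits of $\Phi(\omega)$ in positions $[m_k,3m_k)$ are all zero.
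\end{proof}

\begin{proof}[\textbf{Proof that each of \textup{(ii)} and \textup{(iii)} implies \textup{(i)}}]
Let $x$ fail a Schnorr test $(U_n)$. We construct an endomorphism, both independent and mixing, for which $x$ is not typical.

Take an isomorphism $\eta:D\to D'\subseteq\Cant$ from Theorem~\ref{thm:coding}. As $\eta^{-1}$ is computable, there are uniformly r.e.~open sets $V_n$ with $V_n\cap D'=\eta(U_n\cap D)$. Since $\lambda(V_n)=\mu(U_n)$, they form a Schnorr test. If $x\in D$, then $\eta(x)$ fails this test, and we take $\Phi$ from Proposition~\ref{prop:blocks} with $\omega=\eta(x)$. If $x\notin D$, let $\Phi$ be the identity.

The set $\Omega=\bigcap_{n\ge0}\sigma^{-n}(\Phi(D'))$ is full, and $\sigma(\Omega)\subseteq\Omega$. The map $\Phi\circ\eta$ restricts to an isomorphism $\psi$ from a full set $X_0$ onto $\Omega$. Define an endomorphism by
\[
T=\psi^{-1}\circ\sigma\circ\psi\ \text{ on }X_0,\qquad T=\mathrm{id}\ \text{ outside }X_0 .
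\]

Let $K_1,K_2,\dots$ enumerate the finite unions of cylinders, where $K_j$ depends only on the first $\ell_j\ge1$ bits. The sets $E_j=\psi^{-1}(K_j)$ are almost decidable. They form an essential family, because $\psi$ is a homeomorphism from the full set $X_0$ onto $\Omega$. For $n\ge\ell_j$,
\[
C_n(E_i,E_j)=\lambda(\sigma^{-n}K_i\cap K_j)-\lambda(K_i)\lambda(K_j)=0 .
\]
So $T$ is independent, and it is mixing with $\alpha=1$ and $c_{i,j}=\ell_j$.

It remains to find an open set $U$ that violates \eqref{eq:open}. If $x\notin X_0$, then $x$ is a fixed point. Choose a ball $B_i\ni x$ with $\mu(B_i)<1$, and let $U=B_i^0$. This set has positive measure and is never visited. If $x\in X_0$, let $U$ be an r.e.~open set with $U\cap X_0=\psi^{-1}([1])$. Then $T^n(x)\in U$ exactly when bit $n$ of $\Phi(\eta(x))$ is $1$. Therefore
\[
\liminf_nA_n1_U(x)\le\tfrac13<\tfrac12=\mu(U).
\]
This completes the proof of Theorem~\ref{thm:main}.
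\end{proof}

\begin{remark}
In both cases $U$ is r.e.~open, so $1_U$ is an increasing limit of bounded computable functions. The theorem therefore remains true if typicality is tested only on bounded computable observables, as noted in \cite{GHR09}. On $(\Cant,\lambda)$ we may take $\eta=\mathrm{id}$, and then $T=\Phi^{-1}\circ\sigma\circ\Phi$ is computable everywhere.
\end{remark}

\begin{remark}\label{rem:essential}
The definition of an essential family in \cite{GHR09} does not mention closure under finite unions. The proof there uses it when passing from the family to open sets, and it cannot simply be dropped.

To see this, let $\beta_p$ be the Bernoulli measure of parameter $p$, and consider the shift with $\mu=\frac12(\beta_{1/3}+\beta_{2/3})$. Let $\mathcal E$ consist of the clopen sets to which $\beta_{1/3}$ and $\beta_{2/3}$ give the same measure. The correlations of any two members vanish from a computable time on. Write $\bar u$ for the bitwise complement of $u$. As $u$ ranges over the nonempty words, the sets $[wu\bar w]\cup[w\bar u\bar w]$ belong to $\mathcal E$, lie in $[w]$, and cover almost all of $[w]$. So without the closure condition, the shift would count as mixing and independent. Yet almost every point is Schnorr random and has frequency of ones $1/3$ or $2/3$, whereas $\mu([1])=1/2$.

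No true case of the theorem is lost by imposing the condition. If almost every point is $T$-typical, then by density $A_nf\to\int f\,d\mu$ in $L^1$ for all $f\in L^1$, so $T$ is ergodic. Thus (iv) covers every endomorphism for which all Schnorr random points can be typical. In the other direction, the map $T$ constructed above is mixing and independent under either reading.
\end{remark}

\end{document}
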